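\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\newcommand{\imm}{\mathrm{imm}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\bdr}{\underline{\mathrm{dr}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A tight and unconditional dichotomy for immanants\\ as sums of determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every partition $\lambda$ of $n$ defines an irreducible character $\chi_\lambda$ of $S_n$, of degree $f^\lambda$, and an immanant
\[
\imm_\lambda(X)=\sum_{\pi\in S_n}\chi_\lambda(\pi)\prod_{i=1}^n x_{i,\pi(i)}.
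\]
Let $b(\lambda)$ be the number of boxes of $\lambda$ outside its first column. Under assumptions from parameterized complexity, Curticapean showed that a reasonable family of immanants is tractable precisely when $b(\lambda)$ is bounded.

We ask how many $n\times n$ determinants, with arbitrary affine-linear entries, must be added up to obtain $\imm_\lambda$. For $b(\lambda)\ge2$, we show without any assumption that the answer is
\[
\bigl(2^{b(\lambda)}f^\lambda\bigr)^{\Theta(1)}.
\]
The lower bound also holds for limits of such sums.
\begin{itemize}
\item Polynomially many determinants suffice for a family of immanants iff $b(\lambda)$ is bounded on it. No density or growth condition is needed.
\item The permanent is not the hard extreme in this model. It needs $2^{\Theta(n)}$ summands, while almost all immanants need $n^{\Theta(n)}$. The latter bound persists for determinants, and even permanents, of order $n^{3/2-\varepsilon}$.
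\end{itemize}
\end{abstract}

\section{Introduction}

P\'olya~\cite{Polya} asked whether signs can be attached to the entries of a matrix so that its determinant becomes the permanent of the original matrix. For $n\ge3$ this is impossible, even with arbitrary linear transformations in place of signs~\cite{MarcusMinc,vzG}. There are two natural ways to relax the question. Allowing one \emph{larger} determinant leads to determinantal complexity, for which the permanent has a quadratic lower bound by Mignon and Ressayre~\cite{MR} and a recent cubic one~\cite{OAI}. Allowing \emph{several} determinants of the same order leads to the following quantity.

The \emph{determinantal rank} $\dr(F)$ of a form $F$ of degree $n$ is the least $r$ such that
\[
F=\det A_1+\dots+\det A_r,
\]
where the $A_i$ are $n\times n$ matrices of affine-linear polynomials. The \emph{border} determinantal rank $\bdr(F)$ also admits limits of such sums. Geometrically, it locates $F$ among the secant varieties of the orbit closure of the determinant. The model contains homogeneous depth-three circuits and Kasteleyn-type sums of signed determinants, and it charges only one unit for the determinant itself.

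\paragraph{The family of immanants.}
The partitions $(1^n)$ and $(n)$ give the determinant and the permanent, and the remaining immanants are usually pictured as lying between these two. Two numbers measure how far $\lambda\vdash n$ is from $(1^n)$. The first is $b(\lambda)=n-s$, where $s$ is the number of parts of $\lambda$. The second is the degree $f^\lambda=\chi_\lambda(\mathrm{id})$, which counts standard tableaux of shape $\lambda$. The permanent has $b=n-1$ but degree $1$, whereas a staircase has degree $n^{\Theta(n)}$.

\paragraph{The complexity of immanants.}
Hartmann~\cite{Hartmann} evaluated $\imm_\lambda$ in time $n^{O(b(\lambda))}$. Hardness was then proved for hooks and rectangles~\cite{Buergisser}, for shapes with a large gap~\cite{BB}, and for shapes of bounded width~\cite{MM,dRA}. The present picture is as follows.
\begin{itemize}
\item Curticapean~\cite{Cur} proved that every sufficiently dense family with unbounded $b(\lambda)$ lies outside $\mathsf{VP}$ unless $\mathsf{VFPT}=\mathsf{VW[1]}$, and is $\mathsf{VNP}$-complete if $b(\lambda)$ grows polynomially. His quantitative bounds assume $\#\mathsf{ETH}$, which a recent preprint claims to refute~\cite{ETH}.
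\item Dawar, Pago and Seppelt~\cite{DPS} obtained an unconditional dichotomy for circuits that are required to be \emph{symmetric}.
\item Superpolynomial circuit lower bounds for the permanent have recently been announced; see their statements in~\cite{vBP,Nullsack}. Through the reductions of~\cite{Cur}, they apply when $b(\lambda)$ grows polynomially. These bounds are quasi-polynomial, and so are the bounds on determinantal rank that they imply.
\end{itemize}
These results separate easy families from hard ones. They leave open the actual number of determinants that a given immanant requires.

\subsection{Our results}

We determine this number up to a constant factor in the exponent.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that every partition $\lambda$ with $b(\lambda)\ne1$ satisfies
\[
c\cdot\bigl(2^{b(\lambda)}f^\lambda\bigr)^{c}\ \le\ \bdr(\imm_\lambda)\ \le\ \dr(\imm_\lambda)\ \le\ 2^{b(\lambda)}(f^\lambda)^2 .
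\]
The upper bound also holds for $b(\lambda)=1$.
\end{thm}

The exception is necessary. The only partition with $b(\lambda)=1$ is $(2,1^{n-2})$. It has degree $n-1$, but its border rank is at most $2$, since
\[
\imm_{(2,1^{n-2})}(X)=\lim_{\varepsilon\to0}\ \varepsilon^{-1}\bigl(\det(X+\varepsilon\,\mathrm{diag}\,X)-(1+\varepsilon)\det X\bigr).
\]

\begin{example*}
The rank and the border rank are $n^{\Theta(b)}$ when $b\ge2$ is fixed, and $n^{\Theta(\log n)}$ for hooks with $\lceil\log n\rceil$ boxes in the first row. They are $2^{\Theta(n)}$ for the permanent and for $(2^{n/2})$, and $n^{\Theta(n)}$ for staircases and squares.
\end{example*}

Theorem~\ref{thm:main} concerns individual partitions. It therefore classifies all families, however sparse they are and however slowly $b(\lambda)$ grows on them.

\begin{thm}\label{thm:families}
Let $\Lambda$ be any family of partitions.
\begin{itemize}
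\item If $b(\lambda)$ is bounded on $\Lambda$, then $\dr(\imm_\lambda)$ is polynomially bounded in $|\lambda|$.
\item Otherwise, not even $\bdr(\imm_\lambda)$ is polynomially bounded. More precisely, whenever $b=b(\lambda)\ge2$ and $n=|\lambda|$, we have $\bdr(\imm_\lambda)\ge c\cdot\max\{2,n/b\}^{cb}$.
\end{itemize}
\end{thm}

For balanced shapes, the lower bound tolerates much larger summands. We write $\bdr_m$ for the border rank with respect to $m\times m$ determinants.

\begin{thm}\label{thm:large}
There is an absolute constant $c>0$ with the following property. If $\lambda\vdash n\ge2$ has at most $L$ rows and at most $L$ columns, then for all $m\ge n$,
\[
\bdr_m(\imm_\lambda)\ \ge\ \Bigl(\frac{c\,n^2}{Lm}\Bigr)^{n/35}.
\]
The same bound holds when the summands are $m\times m$ permanents.
\end{thm}

Staircases have $L=O(\sqrt n)$, and almost all partitions have $L=O(\sqrt n\log n)$~\cite{EL}. For these shapes and $m\le n^{3/2-\varepsilon}$, the bound is $n^{\Omega(n)}$. Up to the constant in the exponent, one cannot do better than listing the $n!$ monomials.

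All our lower bounds concern this restricted model. They do not improve the known bounds for general arithmetic circuits, and we have not optimized the constants.

\subsection{Proof outline}

The upper bound follows from Young symmetrizers and polarization (Section~\ref{sec:characters}). The lower bound needs two different arguments, one for each factor in $2^{b(\lambda)}f^\lambda$.

\subsubsection*{Extracting resources (Section~\ref{sec:resources})}
If every cycle of a permutation is stretched by a factor $q$, then $\chi_\lambda$ turns into a character of a smaller symmetric group, described by the \emph{$q$-quotient} of $\lambda$. For a fixed $q$, this quotient may be empty; for $q=2$ this happens for staircases. We prove that the quotients for $q=2$ and $q=3$ together retain a constant fraction of the size of $\lambda$ and, up to a linear error, of $\ln f^\lambda$. Shapes that fit into the row-wise sum of either quotient are called \emph{visible}.

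\subsubsection*{Exploiting resources (Sections~\ref{sec:visible} and~\ref{sec:gap})}
\paragraph{Visible shapes.}
Differentiate a determinant along a partial matching of rows and columns. Up to sign, the result depends only on which rows and columns were matched. For an immanant, the matching itself matters. A visible shape $\mu$ yields $(f^\mu)^2$ independent derivatives where the determinant has one. This accounts for the factor $f^\lambda$, and also for $2^{b(\lambda)}$ unless $\lambda$ has a very long first row.

\paragraph{A long first row.}
The permanent and the determinant have equally many independent derivatives, so counting them cannot handle the remaining shapes. Instead, we compare the Hilbert series of the \emph{ideals} that the derivatives generate.

\subsubsection*{Wrap-up (Section~\ref{sec:wrap})}
A case distinction on the longest row or column combines the two arguments.

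\subsection{Proof highlights}
\begin{itemize}
\item The interplay of the two quotients is modeled on Curticapean's alternative between staircases and tetrominos~\cite{Cur}. Our version must preserve the character degree as well as the number of boxes. We derive it from the subadditivity of hook counts.
\item The method of partial derivatives is due to Nisan and Wigderson~\cite{NW}. To apply it to a single polynomial with constant $b(\lambda)$, we must choose the order of the derivatives near $\sqrt{b(\lambda)n}$.
\item Section~\ref{sec:gap} uses Kayal's shifted partial derivatives~\cite{Kayal} in generating-function form. Leading monomials of minors were used in this context in~\cite{GKKS}, and the limits of the method are discussed in~\cite{ELSW}. The use of singular loci goes back to von zur Gathen~\cite{vzG}, and obtaining a permanent from a gap to Brylinski and Brylinski~\cite{BB}.
\item For $\lambda=(n)$, our upper bound specializes to Glynn's formula~\cite{Glynn}.
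\end{itemize}

\section{Preliminaries}

\subsection{Basic notions}
All polynomials have complex coefficients. We write $\lambda'$ for the transpose of $\lambda$, and $\mu\subseteq\lambda$ for containment of Young diagrams. The sum of partitions is taken row by row, so $(\lambda+\mu)_i=\lambda_i+\mu_i$. The union $\rho\cup\rho'$ collects the parts of both partitions, and $q\rho$ multiplies every part by $q$. The cycle format of a permutation $\pi$ is $\rho(\pi)$. For $\lambda\vdash n$, let
\[
a(\lambda)=n-\max\{\lambda_1,\lambda'_1\}
\]
count the boxes outside a longest row or column.

\subsection{Determinantal rank}
\begin{defn}
Let $F$ be a polynomial of degree at most $m$. Then $\dr_m(F)$ is the least $r$ such that $F$ is a sum of $r$ determinants of $m\times m$ matrices with affine-linear entries. The least $r$ such that $F$ is a coefficient-wise limit of such sums is $\bdr_m(F)$. We omit the index when $m=\deg F$.
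\end{defn}

Both quantities are subadditive and unaffected by non-zero scalar factors. Neither increases when affine-linear polynomials are substituted for the variables.

Let $\partial^kF$ be the linear span of the partial derivatives of $F$ of order $k$.

\begin{fact}\label{fact:partials}
We have $\bdr_m(F)\ge\dim\partial^kF\big/\binom mk^2$ for $k\le m$. The same holds for sums of permanents.
\end{fact}
\begin{proof}
By the chain rule, $\partial^k\det A$ lies in the span of the $\binom mk^2$ minors of $A$ of order $m-k$. For $\per A$, use subpermanents. The number $\dim\partial^kF$ is the rank of a matrix that depends linearly on $F$. It is thus subadditive and cannot increase in a limit.
\end{proof}

\subsection{Weights of ideals}
Fix $0<\theta<1$. The \emph{weight} of a homogeneous ideal $I\subseteq\C[y_1,\ldots,y_N]$ is
\[
\omega(I)=(1-\theta)^N\sum_{\ell\ge0}\dim(I_\ell)\,\theta^\ell .
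\]
Draw a random monomial whose exponents are independent, each taking the value $j$ with probability $(1-\theta)\theta^j$. Then $\omega(I)$ is the probability that it lies in the initial ideal of $I$, for any fixed monomial order.

\begin{fact}\label{fact:weight}
The weight has the following properties.
\begin{enumerate}
\item It is monotone and subadditive. It is unchanged by invertible linear changes of variables and by adjoining unused variables.
\item If $I$ and $J$ are generated in disjoint sets of variables, then $\omega(IJ)=\omega(I)\omega(J)$.
\item An ideal generated by a regular sequence of $M$ forms of degree $d$ has weight $1-(1-\theta^d)^M$.
\item If finitely many generators of $I^{(j)}$, of fixed degrees, converge to generators of $I$, then $\omega(I)\le\liminf_j\omega(I^{(j)})$.
\end{enumerate}
\end{fact}
\begin{proof}
The first three items are standard properties of Hilbert series. For the last, each $\dim I_\ell$ is the rank of a matrix that depends continuously on the generators. Hence $\dim I_\ell\le\liminf_j\dim I_\ell^{(j)}$, and Fatou's lemma applies.
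\end{proof}

\section{Characters of the symmetric group}\label{sec:characters}

Background can be found in~\cite{JK,Macdonald}. We use the branching rule and the hook length formula $f^\lambda=n!/\prod h$, where $h$ runs through the hook lengths of $\lambda$.

\subsection{Degrees and Young symmetrizers}

\begin{fact}\label{fact:degree}
Let $\lambda\vdash n$ have $s$ rows, and let $\kappa\vdash b$ be obtained by deleting its first column. Then $f^\lambda\le\binom nb f^\kappa\le n^b$. If $b\le s$, then also $f^\lambda\ge\binom sb$.
\end{fact}
\begin{proof}
A standard tableau is determined by its entries outside the first column. This gives the upper bound. For the lower bound, write $1,\ldots,b$ into the top of the first column. Choose any $b$ of the other $s$ numbers and place them in $\kappa$ following a fixed standard tableau. The remaining numbers complete the first column. Since $\kappa$ has at most $b$ rows, the result is standard.
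\end{proof}

\begin{lem}\label{lem:upper}
Every partition $\lambda$ satisfies $\dr(\imm_\lambda)\le2^{b(\lambda)}(f^\lambda)^2$.
\end{lem}
\begin{proof}
Associate the polynomial $p_u=\sum_\pi u(\pi)\prod_i x_{i,\pi(i)}$ with $u=\sum_\pi u(\pi)\pi\in\C[S_n]$. Multiplying $u$ by a permutation from the right or left permutes the rows or columns of $X$, so it preserves $\dr(p_u)$.

Fix a tableau of shape $\lambda$ with row group $P$ and column group $Q$. The Young symmetrizer
\[
y=\Bigl(\sum_{\sigma\in Q}\sgn(\sigma)\sigma\Bigr)\Bigl(\sum_{\tau\in P}\tau\Bigr)
\]
generates a two-sided ideal of dimension $(f^\lambda)^2$ that contains $\sum_\pi\chi_\lambda(\pi)\pi$. This ideal has a basis of elements $\pi y\pi'$. It therefore suffices to show $\dr(p_y)\le2^{b(\lambda)}$.

Let $D(X)=\prod_C\det X[C,C]$, where $C$ runs through the columns of the tableau. This is a single $n\times n$ determinant, and it is linear in each row of $X$. The polynomial $p_y$ is the sum of $D$ over all rearrangements of the rows of $X$ by elements of $P$. Any $r$-linear function $\Phi$ satisfies the polarization identity
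\[
\sum_{\tau\in S_r}\Phi(v_{\tau(1)},\ldots,v_{\tau(r)})=2^{1-r}\sum_{\substack{e\in\{\pm1\}^r\\ e_1=1}}e_1\cdots e_r\,\Phi(v_e,\ldots,v_e),\qquad v_e=\sum_ie_iv_i .
\]
Apply it once for each row of the tableau. This writes $p_y$ as a linear combination of $\prod_i2^{\lambda_i-1}=2^{b(\lambda)}$ values of $D$ at matrices of linear forms.
\end{proof}

\subsection{Beads and quotients}

Extend $\lambda$ by zeros and let $B(\lambda)=\{\lambda_i-i:i\ge1\}\subseteq\Z$. Its elements are \emph{beads}, and all other integers are \emph{holes}. The boxes of $\lambda$ correspond to the pairs of a hole $u$ and a bead $v>u$, and such a box has hook length $v-u$. Beads index the rows and holes index the columns. The leftmost hole belongs to the first column.

Let $q\ge2$. The pattern of beads within one residue class modulo $q$ is, up to translation, again the pattern of a partition. The resulting partitions $\lambda^{(0)},\ldots,\lambda^{(q-1)}$ are the \emph{components} of the \emph{$q$-quotient} of $\lambda$. Their hook lengths, taken together, are the numbers $h/q$ for those hook lengths $h$ of $\lambda$ that are divisible by $q$. We denote their total size by $w_q(\lambda)$.

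The following classical formula is a consequence of the Murnaghan--Nakayama rule; see~\cite{Littlewood} and~\cite[Section~2.7]{JK}.

\begin{thm}[Littlewood]\label{thm:littlewood}
Let $\lambda\vdash n$ and $w=w_q(\lambda)$. Let $\psi$ be the character of $S_w$ induced from the outer tensor product of $\chi_{\lambda^{(0)}},\ldots,\chi_{\lambda^{(q-1)}}$. Then $qw\le n$, and there is a constant $\gamma\ne0$ such that
\[
\chi_\lambda\bigl(q\rho\cup(1^{n-qw})\bigr)=\gamma\cdot\psi(\rho)\qquad\text{for all }\rho\vdash w .
\]
\end{thm}

Up to sign, $\gamma$ is the degree of the $q$-core of $\lambda$.

\begin{defn}
Let $\nu_q(\lambda)=\lambda^{(0)}+\dots+\lambda^{(q-1)}$. A partition $\mu$ is \emph{visible} in $\lambda$ if $\mu\subseteq\nu_2(\lambda)$ or $\mu\subseteq\nu_3(\lambda)$.
\end{defn}

In particular, each of the five components of the $2$- and $3$-quotient is visible.

\begin{lem}\label{lem:visible}
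Let $\lambda\vdash n$, and let $\mu\subseteq\nu_q(\lambda)$ have $k\ge1$ boxes. Then $qk\le n$, and there is a partition $\rho_0\vdash n-qk$ such that $\chi_\mu$ has a non-zero coefficient in the class function
\[
\varphi:S_k\to\C,\qquad\varphi(\pi)=\chi_\lambda\bigl(q\rho(\pi)\cup\rho_0\bigr).
\]
\end{lem}
\begin{proof}
Take $\rho_0=(q^{w-k},1^{n-qw})$ with $w=w_q(\lambda)$. By Theorem~\ref{thm:littlewood}, $\varphi$ is a non-zero multiple of the restriction of $\psi$ to $S_k$. By the Littlewood--Richardson rule, $\chi_{\nu_q(\lambda)}$ occurs in $\psi$. By the branching rule, $\chi_\mu$ occurs in the restriction of $\chi_{\nu_q(\lambda)}$. No cancellation is possible, because $\psi$ is the character of a representation.
\end{proof}

\section{Even hooks versus hooks divisible by three}\label{sec:resources}

We first show that the hooks whose length is divisible by $2$ or $3$ account for a constant share of all hooks, at every scale.

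\begin{lem}\label{lem:hooks}
Let $\kappa\vdash a$ have $N_h$ hooks of length $h$. Let $\phi$ be a non-negative, non-increasing function on $\{1,\ldots,a\}$, and put $S_q=\sum_{q\mid h}N_h\phi(h)$. Then
\[
\sum_{h\ge2}N_h\phi(h)\le7(S_2+S_3).
\]
\end{lem}
\begin{proof}
We have $N_{g+g'}\le N_g+N_{g'}$ for positive integers $g,g'$. Indeed, suppose that $u$ is a hole and $u+g+g'$ is a bead. If $u+g$ is a bead, then $(u,u+g)$ is a hook of length $g$. Otherwise, $(u+g,u+g+g')$ is a hook of length $g'$. In each case the new hook determines $u$.

The lengths divisible by $2$ or $3$ contribute at most $S_2+S_3$ to the sum. Any other length $h\ge2$ is odd and at least $5$. Let $g$ be the odd multiple of $3$ closest to $h/2$, and let $g'=h-g$. Then $g'$ is even, both numbers are positive, and $|h-2g|=|h-2g'|\le5$. By monotonicity of $\phi$,
\[
N_h\phi(h)\le N_g\phi(g)+N_{g'}\phi(g').
\]
Each value of $g$, and each value of $g'$, arises from at most six odd numbers $h$. These lengths thus contribute at most $6(S_2+S_3)$.
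\end{proof}

\begin{cor}\label{cor:quotients}
Every partition $\kappa\vdash a$ with $a\ge2$ has the following properties.
\begin{enumerate}
\item $w_2(\kappa)+w_3(\kappa)\ge a/14$.
\item Some component $\mu$ of its $2$- or $3$-quotient satisfies $\ln f^\mu\ge\frac1{35}\ln f^\kappa-2a$.
\end{enumerate}
\end{cor}
\begin{proof}
The number $N_1$ counts the distinct parts of $\kappa$, so $N_1\le\sqrt{2a}$.

For the \textbf{first part}, Lemma~\ref{lem:hooks} with $\phi=1$ gives $7(w_2+w_3)\ge a-N_1$. If $a\ge8$, the right side is at least $a/2$. If $2\le a<8$, it is positive, and hence $w_2+w_3\ge1\ge a/14$.

For the \textbf{second part}, take $\phi(h)=\ln(a/h)$. The hook length formula and $a!\le a^a$ yield
\[
\ln f^\kappa\le\sum_hN_h\phi(h)\le N_1\ln a+7(S_2+S_3)\le2a+7(S_2+S_3).
\]
Now consider a non-empty component $\mu$ of the $q$-quotient, with $w$ boxes. Let $H$ be the multiset of hook lengths of the corresponding boxes of $\kappa$. Then
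\[
\ln f^\mu=\ln w!-\sum_{h\in H}\ln\frac hq\ \ge\ \sum_{h\in H}\phi(h)+w\ln\frac w{ea}\ \ge\ \sum_{h\in H}\phi(h)-a .
\]
The final bound also holds for an empty component. Summing over the five components gives
\[
\sum_\mu\ln f^\mu\ge S_2+S_3-5a\ge\frac{\ln f^\kappa-2a}7-5a .
\]
The largest of the five terms satisfies the claim.
\end{proof}

When $b(\lambda)$ is much smaller than $n$, we cannot afford an error that is linear in $n$. We will therefore apply the corollary after deleting the first column. The next lemma restores that column.

\begin{lem}\label{lem:column}
Let $\lambda\vdash n$ have $s$ rows, and let $\kappa$ be obtained by deleting its first column. For $q\in\{2,3\}$, we have
\[
\nu_q(\lambda)=(1^{\ell_q})+\nu_q(\kappa)\qquad\text{for some }\ell_q\ge\frac{s^2}{12n}-1 .
\]
\end{lem}
\begin{proof}
The leftmost hole of $B(\lambda)$ is $-s$, and $B(\kappa)+1=B(\lambda)\cup\{-s\}$. Passing from $\lambda$ to $\kappa$ thus deletes the first column of the component that contains the position $-s$, and leaves the other components unchanged. The length $\ell_q$ of this column is the number of beads $v>-s$ with $v\equiv-s\pmod q$.

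At least $s/2$ rows of $\lambda$ have length at most $2n/s$. Hence some row length occurs at least $s^2/(4n)$ times. Equal rows give consecutive beads, all to the right of $-s$. A run of $r$ consecutive integers meets each class modulo $q\le3$ at least $r/3-1$ times.
\end{proof}

\section{Exploiting visible shapes}\label{sec:visible}

\subsection{Counting derivatives}

\begin{lem}\label{lem:flatten}
Let $\lambda\vdash n$, and let $\mu\vdash k$ be visible in $\lambda$ or in $\lambda'$. Then $k\le n/2$ and
\[
\dim\partial^k\imm_\lambda\ \ge\ \binom nk\binom{n-k}k(f^\mu)^2 .
\]
\end{lem}
\begin{proof}
The case $k=0$ is trivial. Suppose first that $\mu\subseteq\nu_q(\lambda)$ with $q\in\{2,3\}$, and take $\rho_0$ and $\varphi$ from Lemma~\ref{lem:visible}.

For disjoint $k$-sets $I,J\subseteq[n]$ and a bijection $\tau:I\to J$, let $F_\tau$ be the derivative of $\imm_\lambda$ with respect to the variables $x_{i,\tau(i)}$ for $i\in I$. Every monomial of $F_\tau$ uses exactly the rows outside $I$ and the columns outside $J$. Derivatives for different pairs $(I,J)$ thus have no monomial in common. There are $\binom nk\binom{n-k}k$ such pairs, so it suffices to find $(f^\mu)^2$ independent derivatives for each pair.

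Fix $(I,J)$. If $q=3$, also fix a $k$-set $K$ disjoint from $I\cup J$ and a bijection $j\mapsto j^*$ from $J$ to $K$. On the remaining $n-qk$ indices, fix a permutation $\pi_0$ of format $\rho_0$. Given bijections $\tau:I\to J$ and $\sigma:J\to I$, define $\pi_{\sigma,\tau}\in S_n$ as follows:
\begin{itemize}
\item It acts as $\tau$ on $I$, and as $\pi_0$ on the remaining indices.
\item For $q=2$, it maps $j\in J$ to $\sigma(j)$.
\item For $q=3$, it maps $j\in J$ to $j^*$, and $j^*$ to $\sigma(j)$.
\end{itemize}
Each cycle of $\sigma\tau$ on $I$ becomes a cycle of $\pi_{\sigma,\tau}$ that is $q$ times as long. Hence $\chi_\lambda(\pi_{\sigma,\tau})=\varphi(\sigma\tau)$.

The monomial $\prod_{i\notin I}x_{i,\pi_{\sigma,\tau}(i)}$ depends only on $\sigma$, and its coefficient in $F_\tau$ is $\varphi(\sigma\tau)$. The span of the $F_\tau$ therefore has dimension at least the rank of the matrix $(\varphi(\sigma\tau))_{\sigma,\tau}$. After reordering, this matrix represents multiplication by $\sum_\pi\varphi(\pi)\pi$ in $\C[S_k]$. That central element acts as a non-zero scalar on the $\mu$-isotypic component, which has dimension $(f^\mu)^2$.

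If $\mu$ is visible in $\lambda'$, run the construction for $\lambda'$. Replacing $\chi_{\lambda'}$ by $\chi_\lambda$ multiplies each matrix entry by $\sgn(\pi_{\sigma,\tau})$, which equals $\sgn(\sigma\tau)$ up to a global sign. This only changes the signs of rows and columns, so the rank is preserved.
\end{proof}

\begin{cor}\label{cor:flatten}
Let $\lambda\vdash n$, and let $\mu\vdash k$ be visible in $\lambda$ or in $\lambda'$. Then
\[
\ln\bdr(\imm_\lambda)\ \ge\ 2\ln f^\mu-12k^2/n .
\]
\end{cor}
\begin{proof}
By Fact~\ref{fact:partials} and Lemma~\ref{lem:flatten}, it suffices to show $\binom{n-k}k/\binom nk\ge e^{-12k^2/n}$. If $k\le n/4$, then the ratio is
\[
\prod_{j=0}^{k-1}\Bigl(1-\frac k{n-j}\Bigr)\ge\Bigl(1-\frac{4k}{3n}\Bigr)^k\ge e^{-2k^2/n}.
\]
If $n/4<k\le n/2$, then it is at least $2^{-n}\ge e^{-12k^2/n}$.
\end{proof}

\subsection{Choosing the visible shape}

Corollary~\ref{cor:flatten} treats $\lambda$ and $\lambda'$ alike, and both have the same values of $a(\lambda)$ and $f^\lambda$. In the two proofs below, we may thus search for visible shapes under the assumption that the first column of $\lambda$ is at least as long as its first row. Deleting this column leaves a partition $\kappa\vdash a(\lambda)$.

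\begin{lem}\label{lem:degree}
If $\lambda\vdash n$ and $a=a(\lambda)\ge2$, then
\[
\ln\bdr(\imm_\lambda)\ \ge\ \tfrac2{35}\ln f^\lambda-8a\ln(en/a).
\]
\end{lem}
\begin{proof}
Take the component $\mu$ of a quotient of $\kappa$ that is provided by Corollary~\ref{cor:quotients}. It has at most $a/2$ boxes, and it is visible in $\lambda$ by Lemma~\ref{lem:column}. Corollary~\ref{cor:flatten} gives
\[
\ln\bdr(\imm_\lambda)\ge\tfrac2{35}\ln f^\kappa-4a-3a^2/n\ge\tfrac2{35}\ln f^\kappa-7a .
\]
By Fact~\ref{fact:degree}, we have $\ln f^\kappa\ge\ln f^\lambda-a\ln(en/a)$.
\end{proof}

If $\lambda$ has a long row or column, a second visible shape pays for the error term in Lemma~\ref{lem:degree}.

\begin{lem}\label{lem:line}
Fix $0<\varepsilon<1$ and let $\eta=\varepsilon^4/10^4$. If $n$ is sufficiently large and $\lambda\vdash n$ satisfies $2\le a=a(\lambda)\le(1-\varepsilon)n$, then
\[
\ln\bdr(\imm_\lambda)\ \ge\ \tfrac\eta8\,a\ln(en/a).
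\]
\end{lem}
\begin{proof}
By Corollary~\ref{cor:quotients}, we can choose $q\in\{2,3\}$ with $w_q(\kappa)\ge\lceil a/28\rceil$. Let
\[
t=\min\{\lceil a/28\rceil,\lfloor\eta n\rfloor\}\qquad\text{and}\qquad\ell=\lfloor\sqrt{tn}/5\rfloor .
\]
For large $n$, we have $t\ge1$ and $\eta a/2\le t\le a$. Since $n/t\ge10^4$, we also have $\ell\ge\sqrt{tn}/6\ge16t$. The first column of $\lambda$ has at least $\varepsilon n$ boxes, so the number $\ell_q$ from Lemma~\ref{lem:column} satisfies
\[
\ell\le\varepsilon^2n/500\le\varepsilon^2n/12-1\le\ell_q
\]
for large $n$.

Pick a partition $\xi\subseteq\nu_q(\kappa)$ with $t$ boxes. By Lemma~\ref{lem:column}, the shape $\mu=(1^\ell)+\xi$ is visible in $\lambda$. Fact~\ref{fact:degree} gives $f^\mu\ge\binom\ell t\ge(\ell/t)^t$. Moreover,
\[
12|\mu|^2/n\le12\,(17/16)^2\,\ell^2/n\le t .
\]
Corollary~\ref{cor:flatten} and $36e<100\le\sqrt{n/t}$ now yield
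\[
\ln\bdr(\imm_\lambda)\ge t\ln\frac n{36t}-t\ge\frac t2\ln\frac nt .
\]
Finally, $\ln(n/t)\ge\max\{1,\ln(n/a)\}\ge\frac12\ln(en/a)$ and $t\ge\eta a/2$.
\end{proof}

\begin{cor}\label{cor:visible}
There is a constant $c_1>0$ such that, for all sufficiently large $n$ and all $\lambda\vdash n$ with $a(\lambda)\ge2$,
\[
\ln\bdr(\imm_\lambda)\ \ge\ c_1\bigl(a(\lambda)+\ln f^\lambda\bigr).
\]
\end{cor}
\begin{proof}
Write $T=\ln\bdr(\imm_\lambda)$ and $a=a(\lambda)$. Define $\varepsilon$ by $2e\varepsilon=e^{-280}$.

Suppose first that all rows and columns are shorter than $\varepsilon n$. Then all hook lengths are below $2\varepsilon n$, and
\[
f^\lambda\ge n!/(2\varepsilon n)^n\ge e^{280n}.
\]
As $a\ln(en/a)\le n$, Lemma~\ref{lem:degree} gives $T\ge\frac2{35}\ln f^\lambda-8n\ge\frac1{35}\ln f^\lambda$. Since $\ln f^\lambda\ge a$, the claim follows.

Otherwise, Lemma~\ref{lem:line} shows $a\le a\ln(en/a)\le8T/\eta$. Substituting this into Lemma~\ref{lem:degree} gives $\frac2{35}\ln f^\lambda\le(1+64/\eta)T$. So both $a$ and $\ln f^\lambda$ are $O(T)$.
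\end{proof}

\section{Exploiting a long first row}\label{sec:gap}

Corollary~\ref{cor:visible} says little about shapes close to $(n)$. For these, we use the weight of the ideal $J_k(G)$ generated by $\partial^kG$, where $G$ is a form.

\subsection{Determinants have light ideals}

We need the following result of Sturmfels~\cite{Sturmfels}. For a generic matrix $Y$ and a suitable monomial order, the initial ideal of the ideal of $r\times r$ minors is generated by the monomials $y_{i_1j_1}\cdots y_{i_rj_r}$ with $i_1<\dots<i_r$ and $j_1<\dots<j_r$. We call the corresponding sets of cells \emph{chains}.

\begin{lem}\label{lem:light}
If $A$ is an $m\times m$ matrix of linear forms and $1\le k<m$, then
\[
\omega\bigl(J_k(\det A)\bigr)\le\theta^{m-k}(e\beta)^{2k},\qquad\text{where }\beta=1+\frac{m(1-\theta)}k .
\]
\end{lem}
\begin{proof}
Put $r=m-k$. The ideal $J_k(\det A)$ is contained in the ideal $I_r(A)$ of $r\times r$ minors. Let $Y$ be a matrix of new variables. For $\varepsilon\ne0$, a linear change of variables turns $A+\varepsilon Y$ into $Y$. Letting $\varepsilon\to0$, Fact~\ref{fact:weight} gives $\omega(I_r(A))\le\omega(I_r(Y))$.

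Mark each cell of the $m\times m$ grid independently with probability $\theta$. By Sturmfels' theorem, $\omega(I_r(Y))$ is the probability that some chain of $r$ cells is marked. Suppose that this happens. Among the marked chains, choose one, $(i_1,j_1),\ldots,(i_r,j_r)$, with the least sum of coordinates, and put $i_0=j_0=0$. By minimality, the cells
\[
(i,j_p)\ \text{ with }i_{p-1}<i<i_p\qquad\text{and}\qquad(i_p,j)\ \text{ with }j_{p-1}<j<j_p
\]
are unmarked for all $1\le p\le r$. These cells are distinct and lie outside the chain. Their number is $(i_r-r)+(j_r-r)$.

For $0\le u\le k$, there are $\binom{r-1+u}u\le m^u/u!$ increasing sequences with $i_r=r+u$. With $v=m(1-\theta)$, a union bound yields
\[
\omega(I_r(Y))\le\theta^r\Bigl(\sum_{u=0}^k\frac{v^u}{u!}\Bigr)^2\le\theta^r\bigl(\beta^ke^{v/\beta}\bigr)^2\le\theta^r(e\beta)^{2k}.
\]
Here we used $\beta\ge1$ and $v/\beta\le k$.
\end{proof}

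\subsection{Permanents specialize to forms with heavy ideals}

Let $e_d$ denote the elementary symmetric polynomial of degree $d$. The next fact is known, see for instance~\cite{CKSV}, and we include its short proof.

\begin{fact}\label{fact:esym}
Let $M\ge2$ and $g=e_{M+1}(y_1,\ldots,y_{2M})$. Then $J_1(g)$ contains a regular sequence of $M$ forms of degree $M$.
\end{fact}
\begin{proof}
Write $y_{\hat\jmath}$ for $y$ without its $j$-th entry, so that $\partial g/\partial y_j=e_M(y_{\hat\jmath})$. For any vector $y$ of length $u$, we have
\begin{equation}\label{eq:esym}
\sum_je_d(y_{\hat\jmath})=(u-d)\,e_d(y)\qquad\text{and}\qquad e_d(y)=e_d(y_{\hat\jmath})+y_j\,e_{d-1}(y_{\hat\jmath}).
\end{equation}
Suppose that all partial derivatives of $g$ vanish at a point $y$ with $u\ge M$ non-zero entries. By~\eqref{eq:esym}, we have $e_{M-1}(y_{\hat\jmath})=0$ whenever $y_j\ne0$. Now discard the zero entries of $y$. For $1\le d<u$, the identities show that $e_d(y_{\hat\jmath})=0$ for all $j$ implies $e_{d-1}(y_{\hat\jmath})=0$ for all $j$. Descending from $d=M-1$ leads to $e_0=0$, a contradiction.

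The common zeros of the derivatives thus have fewer than $M$ non-zero entries, and they form a set of codimension more than $M$. Hence $M$ generic linear combinations of the derivatives form a regular sequence.
\end{proof}

\begin{lem}\label{lem:per}
There is a constant $M$ such that $\bdr_m(\per_r)\ge2^{\lfloor r/(2M)\rfloor}$ whenever $r\le m\le3r$.
\end{lem}
\begin{proof}
Fix $M\ge2$ with $M\ge4e^2(1+12\ln M)^2$, and define $\theta$ by $\theta^M=1/M$. Then $1-\theta\le(\ln M)/M$. Let $k=\lfloor r/(2M)\rfloor$. We may assume $k\ge1$, and then $m\le12Mk$.

Consider the $2M\times2M$ matrix with $M+1$ rows equal to $(y_1,\ldots,y_{2M})$ and $M-1$ rows of ones. Its permanent is a non-zero multiple of $g$. Place $k$ such blocks in disjoint variables along the diagonal, followed by an identity block. This specializes $\per_r$ to a non-zero multiple of $g_1\cdots g_k$, where the $g_i$ are copies of $g$.

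Let $R=\bdr_m(\per_r)$, and homogenize with a new variable $z$. The form
\[
G=z^{m-k(M+1)}g_1\cdots g_k
\]
is then a limit of sums of $R$ determinants of $m\times m$ matrices of linear forms. By Fact~\ref{fact:weight} and Lemma~\ref{lem:light},
\[
\omega(J_k(G))\le R\cdot\theta^{m-k}\bigl(e(1+12\ln M)\bigr)^{2k}.
\]
On the other hand, differentiating once in each block shows that $J_k(G)$ contains $z^{m-k(M+1)}J_1(g_1)\cdots J_1(g_k)$. Facts~\ref{fact:weight} and~\ref{fact:esym} give $\omega(J_1(g_i))\ge1-(1-1/M)^M\ge1/2$. Therefore
\[
\omega(J_k(G))\ge\theta^{m-k(M+1)}\,2^{-k}=\theta^{m-k}(M/2)^k .
\]
By the choice of $M$, the two estimates imply $R\ge2^k$.
\end{proof}

\subsection{Reduction}

\begin{cor}\label{cor:gap}
There is a constant $c_2>0$ such that, for all sufficiently large $n$, every $\lambda\vdash n$ with $\lambda_1-\lambda_2\ge n/2$ satisfies $\ln\bdr(\imm_\lambda)\ge c_2n$.
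\end{cor}
\begin{proof}
Let $r=\lceil n/2\rceil$, and obtain the partition $\nu$ by removing $r$ boxes from the first row of $\lambda$. The skew shape $\lambda/\nu$ is a single row, so its character is trivial. This means that
\[
\frac1{(n-r)!}\sum_{\sigma\in S_{n-r}}\chi_\nu(\sigma)\,\chi_\lambda(\pi\times\sigma)=1\qquad\text{for all }\pi\in S_r .
\]
Let $P_\sigma$ be the permutation matrix of $\sigma$, and let $X$ be a generic $r\times r$ matrix. Then
\[
\per_r(X)=\frac1{(n-r)!}\sum_{\sigma\in S_{n-r}}\chi_\nu(\sigma)\,\imm_\lambda(X\oplus P_\sigma).
\]
Each term depends only on the cycle format of $\sigma$, and there are at most $e^{3\sqrt n}$ formats. Hence $\bdr_n(\per_r)\le e^{3\sqrt n}\,\bdr(\imm_\lambda)$. The claim follows from Lemma~\ref{lem:per} with $m=n$.
\end{proof}

\section{Completing the proofs}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lem:upper}. For sufficiently small $c$, the lower bound is trivial for $b(\lambda)=0$ and for any finite set of partitions. So let $n$ be large and $b=b(\lambda)\ge2$. Write $a=a(\lambda)$ and $T=\ln\bdr(\imm_\lambda)$. We show that $b+\ln f^\lambda=O(T)$.
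\begin{itemize}
\item If $\lambda'_1\ge\lambda_1$, then $a=b$, and Corollary~\ref{cor:visible} applies.
\item If $\lambda'_1<\lambda_1$ and $a>n/4$, then $b\le4a$, and Corollary~\ref{cor:visible} applies again.
\item Otherwise, $\lambda_1=n-a$ and $\lambda_2\le a\le n/4$. Then $\lambda_1-\lambda_2\ge n/2$, and Corollary~\ref{cor:gap} gives $b\le n=O(T)$. If $a\ge2$, then $\ln f^\lambda=O(T)$ by Corollary~\ref{cor:visible}. If $a\le1$, then $\ln f^\lambda\le\ln n=O(T)$.
\end{itemize}
All implied constants are absolute, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Lemma~\ref{lem:upper} and Fact~\ref{fact:degree} give $\dr(\imm_\lambda)\le(2n^2)^b$. This settles the first item.

For the second item, we claim that $2^bf^\lambda\ge\max\{2,n/b\}^b$. This is clear if $b>n/2$. For $b\le n/2$, Fact~\ref{fact:degree} gives $f^\lambda\ge\binom{n-b}b\ge(n/2b)^b$, and the claim follows. Theorem~\ref{thm:main} now yields the stated bound. It is at least $c\,n^{cb/2}$ for $b\le\sqrt n$, and at least $c\,2^{c\sqrt n}$ otherwise. Along a sequence with $b\to\infty$, it thus exceeds every polynomial in $n$.
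\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Apply the first part of Corollary~\ref{cor:quotients} to $\lambda$ itself. One of the five components, say $\mu$, has $k\ge n/70$ boxes, and it is visible. Its hook lengths are at most $2L$, so $f^\mu\ge(k/2eL)^k$. We combine Fact~\ref{fact:partials} and Lemma~\ref{lem:flatten} with the estimates $\binom nk\ge(n/k)^k$ and $\binom mk\le(em/k)^k$. This gives
\[
\bdr_m(\imm_\lambda)\ \ge\ \Bigl(\frac{nk^3}{4e^4L^2m^2}\Bigr)^k\ \ge\ \Bigl(\frac{c\,n^2}{Lm}\Bigr)^{2k}
\]
for an absolute constant $c>0$. If $cn^2\ge Lm$, the theorem follows from $2k\ge n/35$. Otherwise it is trivial. Fact~\ref{fact:partials} covers sums of permanents as well.
\end{proof}

\section{Conclusion and future work}

The number of determinants needed for an immanant is governed by the product $2^{b(\lambda)}f^\lambda$. The boundary between polynomial and superpolynomial rank is the one that Curticapean found for circuits. Beyond that boundary, the character degree distinguishes immanants that are all $\mathsf{VNP}$-complete. Three questions remain.

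\paragraph{Larger determinants.}
For constant $b(\lambda)$, our proof relies on the summands having order close to $n$. Does the lower bound $n^{\Omega(b(\lambda))}$ survive for determinants of order $Cn$, or of any fixed polynomial order?

\paragraph{The exponent.}
What is the limiting value, if any, of $\ln\bdr(\imm_\lambda)/\ln f^\lambda$ for staircases? Theorem~\ref{thm:main} only confines this ratio between a positive constant and $2+o(1)$.

\paragraph{Positive characteristic.}
The upper bound, the rank computation in Lemma~\ref{lem:flatten}, and Section~\ref{sec:gap} all use characteristic zero. Which invariant of $\lambda$ replaces $2^{b(\lambda)}f^\lambda$ modulo a prime?

\end{document}
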